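\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathscr V}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Global series expansions for Maass forms and resonant states\\ from the Farey transfer operators}
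\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonanno and Isola expanded the restriction of a Maass form to the imaginary axis in Legendre functions, with coefficients taken from an eigenfunction of the Farey transfer operator. We obtain expansions which converge geometrically on the whole upper half-plane, for even and odd cusp forms and for the Eisenstein series. For cusp forms we find the asymptotics of the coefficients and the exact region of convergence of the original series. We then solve the problem of characterizing the functions attached to the other eigenvalues of the transfer operator. They are the joint resonant states of the Laplacian and of the adjacency operator of the Farey tessellation, and the zeros of the two-variable Selberg zeta function are the corresponding resonances.
\end{abstract}

\section{Introduction}

Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$ be the Laplacian of $\HH=\{z=x+iy: y>0\}$. The Maass forms on $\PSL(2,\Z)$ are built from the constants, the Eisenstein series $E(z,q)=\frac12\sum_{(c,d)\ne(0,0)}y^q|cz+d|^{-2q}$, and the cusp forms. We take cusp forms to have a parity $\eps=\pm1$, meaning that $u(-\bar z)=\eps u(z)$. By the work of Mayer, Lewis and Zagier \cite{Ma,Le,LZ}, a form with eigenvalue $q(1-q)$ has a \emph{period function} $f$, which is holomorphic on $\C'=\C\setminus(-\infty,0]$ and is fixed by a transfer operator of the Farey map. We write
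\[
f(z)=\sum_{n\ge0}a_n(z-1)^n,\qquad |z-1|<1 .
\]
Our normalization of $f$ is fixed in Proposition \ref{p:cusp}.

Bonanno and Isola showed how to recover part of the form from the $a_n$. Consider the normalized Gegenbauer polynomials $g_n(\tau)={}_2F_1(-n,n+2q;q+\frac12;\frac{1-\tau}2)$, put $k_q=2^{q-\frac12}\Gamma(q+\frac12)$, and let
\[
Y_n(z):=\frac{y^q}{|z|^{n+2q}}\,g_n\Big(\frac x{|z|}\Big)=\frac{k_q\,y^{\frac12}}{|z|^{n+q+\frac12}}\,\mathrm P^{\frac12-q}_{n+q-\frac12}\Big(\frac x{|z|}\Big).
\]
Their main theorem \cite[Theorem A]{BI2} states that an even cusp form satisfies
\begin{equation}\label{e:BI}
u(iy)=2\sum_{n\ge0}(-1)^na_n\big[Y_n(1+iy)+Y_n(1+i/y)\big],\qquad \limsup|a_n|^{1/n}\le1,
\end{equation}
locally uniformly in $y>0$, and gives a similar formula for $E(iy,q)$ when $\Re(q)>0$. For odd forms they expand $\partial_xu(iy)$.

Our first result removes the restriction to the imaginary axis. Let
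\begin{gather*}
D_n(X):=X^{-n-2q}\,{}_2F_1\big(\tfrac n2+q,\tfrac{n+1}2+q;n+q+1;X^{-2}\big),\\
\Psi_n(z):=\Big(\frac{4y}{|z-1|^2}\Big)^q g_n\Big(\frac{|z|-1}{|z-1|}\Big)D_n\Big(\frac{|z|+1}{|z-1|}\Big).
\end{gather*}
Up to elementary factors, $\Psi_n$ is the product of the Legendre function in \eqref{e:BI} and its companion of the second kind. It satisfies $\Delta\Psi_n=q(1-q)\Psi_n$. With $(q)_n=\Gamma(q+n)/\Gamma(q)$, set
\begin{equation}\label{e:alpha}
\alpha_n:=\frac{(2q)_n}{2^n(q)_n}\sum_{k=0}^n\frac{(2q)_{n+k}}{(n-k)!\,(2q)_k\,(q+\frac12)_k}\,a_k .
\end{equation}
In Section \ref{s:series} we prove the next two theorems.

\begin{thmA}
Every even or odd Maass cusp form $u$ with eigenvalue $q(1-q)$ satisfies
\begin{equation}\label{e:global}
u(z)=\sum_{n\ge0}\alpha_n\big[\Psi_n(z)+\Psi_n(-1/z)\big]\qquad\text{for all }z\in\HH,
\end{equation}
with geometric convergence on compact sets. The same holds for $u=E(\cdot,q)$, for every $q\in\C$ other than $1,0,-\frac12,-1,-\frac32,\dots$, with
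\begin{equation}\label{e:aEis}
a_n=(-1)^n\frac{(2q)_n}{(n+1)!}\sum_{0\le2k\le n}\binom{n+1}{2k}B_{2k}\,\zeta(2q-1+2k),
\end{equation}
where $B_{2k}$ are the Bernoulli numbers.
\end{thmA}

The second theorem replaces the bound in \eqref{e:BI} by an asymptotic formula, and shows how far the series \eqref{e:BI} itself extends. Let $\Omega=\{z\in\HH:|z\pm1|\ge\max(1,|z|)\}$. This is the union of the closed standard fundamental domain and its image under $z\mapsto-1/z$.

\begin{thmB}
Let $u=y^{\frac12}\sum_{j\ne0}c_jK_{q-\frac12}(2\pi|j|y)e^{2\pi ijx}$ be a nonzero cusp form of parity $\eps$, and let $m\ge1$ be minimal with $c_m\neq0$. Then, with $\vartheta_n=2\sqrt{\pi mn}-\frac{\pi q}2+\frac{3\pi}8$,
\begin{equation}\label{e:asym}
a_n=\frac{(-1)^{n+m}\sqrt\pi\,c_m}{2k_q(2\pi m)^{1/4}}\;n^{q-\frac34}\,e^{-2\sqrt{\pi mn}}\big(e^{i\vartheta_n}+\eps e^{-i\vartheta_n}+o(1)\big).
\end{equation}
In particular $|a_n|\asymp n^{-1/4}e^{-2\sqrt{\pi mn}}$ for large $n$. Moreover
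\begin{equation}\label{e:four}
u(z)=\sum_{n\ge0}(-1)^na_n\big[Y_n(1+z)+Y_n(1-1/z)+\eps Y_n(1-\bar z)+\eps Y_n(1+1/\bar z)\big]
\end{equation}
absolutely and uniformly on $\Omega$, and the series diverges on a dense subset of $\HH\setminus\Omega$.
\end{thmB}

The construction of \cite{BI2} also applies to eigenfunctions of the transfer operators with eigenvalue $1/w\ne1$. These \emph{generalized period functions} (gpf) correspond to the zeros of the two-variable Selberg zeta function $Z(q,w)$ of \cite{BI1}. The resulting functions $u_w$ were defined only on the imaginary axis. The introduction of \cite{BI2} poses the problem of characterizing them, and asks whether they have a place in the spectral theory of hyperbolic surfaces.

To answer this we introduce
\[
Au(z):=u(z+1)+u(z-1)+u\Big(\frac z{1+z}\Big)+u\Big(\frac z{1-z}\Big),\qquad \kappa(w):=1+2w+\frac1w .
\]
If $u(-1/z)=u(z)$, the modular translates of $u$ are indexed by the edges of the Farey tessellation, and $A$ sums over the four edges which share a triangle with a given one.

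A function $V$ is \emph{outgoing} along an open set $U\subset\R$ if $y^{-q}V$ extends real-analytically across $U$. It \emph{vanishes at the cusp} $\gamma\infty$, where $\gamma\in\PSL(2,\Z)$, if $V(\gamma(x+iy))\to0$ as $y\to\infty$, locally uniformly in $x$. Let $\MM^\eps_{q,w}$ be the space of smooth functions $u$ on $\HH$ such that
\begin{enumerate}[(M1)]
\item $u(-1/z)=u(z)$ and $u(-\bar z)=\eps u(z)$;
\item $\Delta u=q(1-q)u$ and $Au=\kappa(w)u$;
\item $u(z+1)-wu(z)$ is outgoing along $\R^+$;
\item $u$ vanishes at every cusp.
\end{enumerate}
On the functions in $L^2(\HH)$ satisfying (M1), the operators $\Delta$ and $A$ are self-adjoint and commute, and $\|A\|\le4$. So for $\Re(q)>\frac12$ and $0<|w|<\frac16$ we can form the joint resolvent
\[
\RR(q,w):=(\kappa(w)-A)^{-1}(\Delta-q(1-q))^{-1}.
\]
A \emph{test function} is a $\phi\in C_c^\infty(\HH)$ satisfying (M1). Once $\RR$ has been continued, a \emph{resonant state} at $(q,w_0)$ is the residue at a simple pole $w_0$ of $w\mapsto\RR(q,w)\phi_w$, where $\phi_w$ is a polynomial in $w$ whose coefficients are test functions. This includes the leading coefficients at poles of higher order.

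Let $\FF^\eps_{q,w}$ be the space of gpf of parity $\eps$, defined in \eqref{e:F} below. In Section \ref{s:gpf} we attach to $\varphi\in\FF^\eps_{q,w}$ a function $u_\varphi$ on $\HH$, which extends $u_w$ and is given by \eqref{e:global}. In Section \ref{s:res} we prove

\begin{thmC}
Let $\Re(q)>0$, $\eps=\pm1$ and $w_0\in\C\setminus(1,\infty)$, $w_0\ne0,-\frac12$.
\begin{enumerate}[(i)]
\item The map $\varphi\mapsto u_\varphi$ is an isomorphism of $\FF^\eps_{q,w_0}$ onto $\MM^\eps_{q,w_0}$. The space $\MM^\eps_{q,1}$ consists of the Maass cusp forms of parity $\eps$ and eigenvalue $q(1-q)$.
\item For each test function $\phi$, the $C(\HH)$-valued function $\RR(q,w)\phi$ continues meromorphically to $\{\Re(q)>0\}\times(\C\setminus[1,\infty))$. If $w_0\ne1$, the resonant states at $(q,w_0)$ are exactly the nonzero elements of $\MM^\eps_{q,w_0}$, and $Z(q,w_0)=0$ if and only if $\RR(q,\cdot)$ has a pole at $w_0$ for one of the two parities.
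\item If $w_0\neq1$, no nonzero element of $\MM^\eps_{q,w_0}$ is invariant under a Fuchsian group of finite covolume.
\end{enumerate}
\end{thmC}

No gpf is lost by excluding $0$ and $-\frac12$, since there are none for $|w|\le\frac12$ (Remark \ref{r:small}).

We now recall the definition of the gpf. Put $j_q(s)=s^{\frac12-q}J_{2q-1}(2\sqrt s)=\sum_k\frac{(-s)^k}{k!\,\Gamma(k+2q)}$ and
\[
M\varphi(t)=e^{-t}\varphi(t),\qquad N_q\varphi(t)=\int_0^\infty j_q(st)\,\varphi(s)\,s^{2q-1}e^{-s}\,ds,\qquad \KK=M+\eps N_q .
\]
The operators $\KK$ are the signed Farey transfer operators, written after an inverse Borel transform. For $\Re(q)>0$ and $0\neq w\notin[1,\infty)$, one has $Z(q,w)=0$ if and only if $1/w$ is an eigenvalue of $\KK$ on $L^2(t^{2\Re(q)-1}e^{-t}dt)$ for one of the two signs (\cite{BI1}; see \cite[Theorem 1.4 and Proposition 3.1]{BI2}). This is the only property of $Z$ that we use.

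Since $j_q(s)=O(1+s)$ on $\R^+$, such an eigenfunction $\varphi=\eps wN_q\varphi/(1-we^{-t})$ is continuous and $O(1+t)$. We may therefore work in the Banach space $\XX$ of continuous functions on $[0,\infty)$ which are $o(t^2)$ at infinity, with norm $\sup|\varphi(t)|(1+t)^{-2}$, and put
\begin{equation}\label{e:F}
\FF^\eps_{q,w}:=\{\varphi\in\XX:\ \varphi=w\KK\varphi\}.
\end{equation}
We identify $\varphi$ with the gpf $f(z)=\int_0^\infty e^{-zt}\varphi(t)t^{2q-1}dt$.

Our starting point is the observation that the regularizing parameter $\beta$ of \cite[Definition 3.3]{BI2} is the coordinate $x$. Several tools come from earlier work. Outgoing eigenfunctions, their traces, and their splitting by Green's form are due to Bruggeman, Lewis and Zagier \cite{BLZ1,BLZ2}; see \cite{BP} for the same boundary condition at funnels. Lemma \ref{l:trace} and Proposition \ref{p:cusp} are versions of results in \cite{Le,LZ,BLZ1,BLZ2}, proved here in the form we need. The counterpart of \eqref{e:asym} for Eisenstein series is due to Bettin and Conrey \cite[Theorem 2]{BC}. The treatment of $\KK$ as a compact perturbation of $M$ is found in \cite{Is,Pr}. The passage from $1/w$ to $\kappa(w)$ imitates the relation between the non-backtracking and adjacency operators of a graph \cite{Ba}.

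\section{Notation and preliminary results}\label{s:prel}

Unless stated otherwise, $\xi:=\Re(q)>0$. We put $\nu=q-\frac12$ and $\HH^\pm=\{z\in\HH:\pm x>0\}$. From now on \emph{eigenfunction} means a solution of $\Delta V=q(1-q)V$. Let
\[
Tz=z+1,\qquad Lz=\frac z{z+1},\qquad Sz=-\frac1z,\qquad Iz=\frac1{\bar z}.
\]
We write $V|\gamma=V\circ\gamma$, extend this right action linearly, and put $\PP=T+L$. Direct computation gives
\begin{equation}\label{e:rel}
ITI=L,\quad SI=IS,\quad STS=L^{-1},\quad \PP ST=L+S,\quad \PP S\PP=\PP+2S .
\end{equation}
In particular $I$ commutes with $\PP$, and $Au=u|\PP(1+S)$ whenever $u|S=u$.

For special functions we refer to \cite{nist,Wa}. We have
\begin{equation}\label{e:gen}
(1-2\tau r+r^2)^{-q}=\sum_{n\ge0}\frac{(2q)_n}{n!}\,g_n(\tau)\,r^n ,
\end{equation}
and by Laplace's integral the $g_n$ are uniformly bounded on $[-1,1]$. The function $\Lambda(s)=k_qs^{-\nu}J_\nu(s)$ is even and entire, with $\Lambda(0)=1$ and $|\Lambda(s)|\le Ce^{|\Im s|}$. For each $t$,
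\[
e_z(t):=y^qe^{-xt}\Lambda(yt)
\]
is an eigenfunction in $z$.

Let $G(z,z')=\frac1{2\pi}Q_{q-1}(\cosh d(z,z'))$, where $d$ is the hyperbolic distance. We also write $G$ for the operator with this kernel, which equals $(\Delta-q(1-q))^{-1}$ when $\xi>\frac12$. Off the diagonal, $(yy')^{-q}G$ is real-analytic in $(z,z')$ up to and across $y=0$ and $y'=0$. By \cite[\S13.22]{Wa},
\begin{equation}\label{e:G}
G(z,z')=\frac1{2k_q^2}\int_0^\infty e_z(t)\,e_{-\bar z'}(t)\,t^{2q-1}dt,\qquad x>x'.
\end{equation}
Green's form is $[V_1,V_2]=V_1\,{*d}V_2-V_2\,{*d}V_1$, where ${*d}V=V_xdy-V_ydx$. It is closed when $V_1,V_2$ are eigenfunctions, and an eigenfunction satisfies $V(z)=\oint[G(z,\cdot),V]$ on a positive loop around $z$. Since $[y^qB_1,y^qB_2]=y^{2q}[B_1,B_2]$, real segments along which both functions are outgoing contribute nothing in Stokes' theorem.

The \emph{trace} of an outgoing $V$ is the restriction $f$ of $y^{-q}V$ to $U$. If $\gamma\in\mathrm{PGL}(2,\Z)$ has bottom row $(c,d)$, then $V|\gamma$ is outgoing along $\R\cap\gamma^{-1}U$ with trace $|cx+d|^{-2q}f(\gamma x)$.

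An \emph{analytic functional} $\mu$ on $[0,1]$ is a linear form on the functions $h(t)$ holomorphic near $[0,1]$, such that $|\mu(h)|\le C_O\sup_O|h|$ for every complex neighbourhood $O$ of $[0,1]$. We attach to it
\begin{equation}\label{e:mu}
V_\mu(z):=y^q\mu\big(|1-t+tz|^{-2q}\big),\qquad a_n:=(-1)^n\frac{(2q)_n}{n!}\,\mu(t^n),
\end{equation}
where the kernel is continued analytically from real $t$. Then $V_\mu$ is an eigenfunction on $\HH$, outgoing along $\R^+$. By the binomial series its trace is $\sum a_n(x-1)^n$ near $x=1$. Also
\begin{equation}\label{e:VL}
V_\mu|L\,(z)=y^q\mu\big(|z+1-t|^{-2q}\big).
\end{equation}

\begin{lemma}\label{l:trace}
An eigenfunction on $\HH$ or $\HH^+$ which is outgoing along $\R^+$ is determined by its trace. If it is defined on $\HH$, it equals $V_\mu$ for some analytic functional $\mu$.
\end{lemma}

\begin{proof}
The function $B=y^{-q}V$ solves
\begin{equation}\label{e:axial}
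y(B_{xx}+B_{yy})+2qB_y=0 .
\end{equation}
Writing $B=\sum b_k(x)y^k$ we find $b_1=0$ and $(k+2)(k+1+2q)b_{k+2}=-b_k''$. So $f=b_0$ determines $V$.

Now let $V$ be defined on $\HH$. For large $R$ let $O_R=\{1/R<|z|<R,\ |\arg z|<\pi-1/R\}$. Given $p\in(1/R,R)$, apply Stokes' theorem on $O_R\cap\HH$ with a small half-disc around $p$ removed, and let its radius tend to $0$. This gives
\[
\int_{\partial O_R\cap\HH}\big[V,\;y^q((z-p)(\bar z-p))^{-q}\big]=-2q\,f(p)\int_0^\pi(\sin\theta)^{2q}d\theta .
\]
The last integral is $\sqrt\pi\,\Gamma(q+\frac12)/\Gamma(q+1)\neq0$. The left side continues holomorphically to $p$ in the simply connected domain $O_R$. Hence $f$ is holomorphic on $\C'$.

Let $a_n$ be its Taylor coefficients at $1$. The function $h(p)=f(1-p)$ is holomorphic on $\C\setminus[1,\infty)$, and so is
\[
\tilde h(p)=\int_0^1\big(2q\,h(sp)+sp\,h'(sp)\big)(1-s)^{2q-1}ds,
\]
whose Taylor series is $\sum(-1)^na_n\,n!\,p^n/(2q)_n$. Integration against $\tilde h(1/t)\,dt/(2\pi it)$ around $[0,1]$ is therefore an analytic functional $\mu$ such that $V_\mu$ has trace $f$.
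\end{proof}

\begin{lemma}\label{l:per}
Let $D$ be an eigenfunction on $\HH^+$, outgoing along $\R^+$, which tends to $0$ as $y\to\infty$, locally uniformly in $x>0$. If $D(z)=wD(z+\ell)$ for some $\ell>0$ and $w\ne0$, then $D=0$.
\end{lemma}

\begin{proof}
For $e^{\tau\ell}=w$ put $h_\tau(y)=\int_1^{1+\ell}D(x+iy)e^{\tau x}dx$. The integrand is periodic in $x$, so $h_\tau''+(\tau^2+q(1-q)y^{-2})h_\tau=0$. As $y^{-q}h_\tau$ is analytic at $0$, we get $h_\tau=c\,y^q\Lambda(\tau y)$. This tends to $0$ at infinity only if $c=0$: that is clear for $\tau=0$, and follows from the asymptotics of $J_\nu$ otherwise. As $\tau$ varies, the $h_\tau$ are all the Fourier coefficients of one periodic function $De^{\tau_0x}$. So $D=0$.
\end{proof}

\begin{lemma}\label{l:ext}
For compact $K\subset\HH$, all sufficiently long words $\gamma$ in $T,L$ satisfy $\gamma K\subset\HH^+$ and $\gamma^{-1}K\subset\HH^-$. Let $F$ be a function on $\HH$ and $w\neq0$. A solution of $W=F+wW|\PP$ on $\HH^+$ extends uniquely to a solution on $\HH$, given on $K$ by
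\begin{equation}\label{e:ext}
W=\sum_{n<N}w^nF|\PP^n+w^NW|\PP^N
\end{equation}
for all large $N$. The extension satisfies
\begin{equation}\label{e:alg}
W|(1+S)\PP=(1+w^{-1})(W-F)+2wW|S+F|S\PP .
\end{equation}
\end{lemma}

\begin{proof}
A word $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has non-negative entries whose sum exceeds its length, and
\[
|cz+d|^2\,\Re(\gamma z)=(ax+b)(cx+d)+acy^2 .
\]
If this is $\le0$, then $b\le a|x|$ and $ac\le1/(2y)$. For $z\in K$ this leaves finitely many matrices. The claim on $\gamma^{-1}$ follows, because $z\mapsto-\bar z$ conjugates $T,L$ to their inverses.

Hence the right side of \eqref{e:ext} is defined on $K$ for large $N$. By the equation on $\HH^+$ it is independent of $N$, and so it solves the equation on $\HH$. Iteration shows that every solution satisfies \eqref{e:ext}. Finally, \eqref{e:rel} gives $W|S\PP=F|S\PP+wW|\PP+2wW|S$. Together with $W|\PP=(W-F)/w$ this is \eqref{e:alg}.
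\end{proof}

\section{From gpf to eigenfunctions on the upper half-plane}\label{s:gpf}

\subsection{The general case}

Let $\varphi$ be continuous on $[0,\infty)$ and $O(e^{\delta t})$ for every $\delta>0$. For $z\in\HH^+$ define
\begin{equation}\label{e:V}
\VV\varphi(z):=\int_0^\infty\varphi(t)\,e_z(t)\,t^{2q-1}dt=k_q\int_0^\infty\sqrt{yt}\,J_\nu(yt)\,e^{-xt}\varphi(t)\,t^{q-1}dt .
\end{equation}

\begin{lemma}\label{l:V}
(a) $\VV\varphi$ is an eigenfunction, outgoing along $\R^+$ with trace $f(x)=\int_0^\infty e^{-xt}\varphi(t)t^{2q-1}dt$. In particular $\VV$ is injective.

(b) $\VV\varphi\to0$ as $x\to\infty$, uniformly in $y$, and as $y\to\infty$, locally uniformly in $x>0$.

(c) $\VV M\varphi=(\VV\varphi)|T$ and $\VV N_q\varphi=(\VV\varphi)|TI$.

(d) For an analytic functional $\mu$ we have $V_\mu|L=\VV\hat\mu$ on $\HH^+$, where
\[
\hat\mu(s):=\frac{\mu(e^{-(1-t)s})}{\Gamma(2q)}=e^{-s}\sum_{n\ge0}\frac{(-1)^na_ns^n}{\Gamma(n+2q)} .
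\]
\end{lemma}

\begin{proof}
(a) The bound on $\Lambda$ makes $y^{-q}\VV\varphi$ holomorphic in $(x,y)$ for $\Re(x)>|\Im(y)|$.

(b) The function $\sqrt sJ_\nu(s)$ is bounded on $\R^+$ and equals $\sqrt{2/\pi}\cos(s-\frac{\pi q}2)+o(1)$ at infinity. Apply dominated convergence and the Riemann--Lebesgue lemma in \eqref{e:V}.

(c) The first identity is clear. Termwise integration gives $\int_0^\infty e^{-xt}j_q(st)t^{2q-1}dt=x^{-2q}e^{-s/x}$. So both sides of the second identity have trace $x^{-2q}f(1+1/x)$, and Lemma \ref{l:trace} applies.

(d) We have $\hat\mu(s)=O(e^{\delta s})$ for every $\delta>0$, and both sides have trace $\mu((x+1-t)^{-2q})$.
\end{proof}

If $V|I=\eps V$, then $V|L=\eps V|TI$. By (a) and (c), the equation $\varphi=w\KK\varphi$ is therefore equivalent to
\begin{equation}\label{e:three}
V=wV|\PP,\qquad V|I=\eps V
\end{equation}
for $V=\VV\varphi$ on $\HH^+$. For $\varphi\in\FF^\eps_{q,w}$, Lemma \ref{l:ext} with $F=0$ extends $\VV\varphi$ to an eigenfunction $V_\varphi$ on $\HH$, which satisfies \eqref{e:three} there by analyticity. We define
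\[
u_\varphi:=V_\varphi|(1+S),\qquad \chi(w):=1+\frac1w-2w=\frac{(1-w)(1+2w)}w .
\]

\begin{theorem}\label{t:u}
Let $w\ne0$ and $\varphi\in\FF^\eps_{q,w}$. Then $u_\varphi\in\MM^\eps_{q,w}$, and
\begin{equation}\label{e:uV}
u_\varphi|(\PP-2w)=\chi(w)V_\varphi,\qquad u_\varphi|(T-w)=(1-w)V_\varphi|(1+T).
\end{equation}
\end{theorem}

\begin{proof}
We drop the index $\varphi$. Condition (M1) is clear. By \eqref{e:alg}, $u|\PP=(1+w^{-1})V+2wV|S$. This is the first identity in \eqref{e:uV}, and applying $1+S$ to it gives (M2). By \eqref{e:rel},
\[
u|T=V|T+wV|\PP ST=V|T+wV|L+wV|S=(1-w)V|T+V+wV|S .
\]
This gives the second identity, and hence (M3).

For (M4) it suffices to treat $V$. It vanishes at the positive rationals because it is outgoing there. It vanishes at $\infty$ by Lemma \ref{l:V}(b), since the equation $V=wV|T+wV|L$ extends the range of $x$ to all of $\R$. It vanishes at $0$ because $V|I=\eps V$. Finally, $T$ and $L$ send a negative rational $-a/b$ either into $[0,\infty]$ or to a negative rational with smaller $a+b$. Induction and \eqref{e:three} finish the proof.
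\end{proof}

\begin{rem}
In the notation of \cite[Definitions 3.3 and 3.9]{BI2}, for $\beta>0$ we have $k_qu_\beta(iy)=V_\varphi(\beta+iy)$ and $k_qv_\beta(iy)=-\partial_xV_\varphi(\beta+iy)$. The functions obtained there at $\beta=0$ are thus $u_\varphi(iy)/(2k_q)$ in the even case and $-\partial_xu_\varphi(iy)/(2k_q)$ in the odd case. Writing $V_\varphi=V_\mu$, Lemma \ref{l:V}(d) gives $(1-we^{-s})\varphi(s)=w\hat\mu(s)$. So our $a_n$ are the coefficients of \cite[Proposition 3.1]{BI2}.
\end{rem}

\begin{rem}\label{r:small}
Since $V_\varphi|I=\eps V_\varphi$, the trace satisfies
\begin{equation}\label{e:fphi}
\eps f(x)=x^{-2q}f(1/x)=\int_0^\infty e^{-t}\varphi(xt)\,t^{2q-1}dt .
\end{equation}
So $f$ is continuous on $[0,1]$, where $f(x)=w(1+x)^{-2q}\big[f(\frac x{1+x})+\eps f(\frac1{1+x})\big]$. Suppose $|w|\le\frac12$ and $f\ne0$. Then $|f|$ can attain its maximum on $[0,1]$ only at $0$, while the equation at $0$ gives $|f(0)|\le|f(1)|$. Hence $\FF^\eps_{q,w}=0$ for $|w|\le\frac12$.
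\end{rem}

\subsection{Maass cusp forms}

\begin{proposition}\label{p:cusp}
Let $u$ be a cusp form of parity $\eps$ and eigenvalue $q(1-q)$. Then
\begin{equation}\label{e:phi}
\varphi(t):=\frac1{2k_q^2}\int_0^\infty\big(t\,u(iy)-u_x(iy)\big)\,y^q\Lambda(yt)\,dy
\end{equation}
belongs to $\FF^\eps_{q,1}$, and $u_\varphi=u$. We take the trace of $V_\varphi$ as the period function of $u$.
\end{proposition}

\begin{proof}
Clearly $\varphi=O(1+t)$. For $z\in\HH$ let $V(z)=\int_{i\infty}^0[G(z,\cdot),u]$, along a path which leaves $z$ on its left and follows the imaginary axis near both ends. The exponential decay of $u$ at the cusps justifies this and the deformations below. Then $V$ is an eigenfunction on $\HH$. For $z\in\HH^+$ we may integrate along the axis, and \eqref{e:G} gives $V=\VV\varphi$.

By the invariance of $u$ and $G$, the functions $V|T$ and $V|L$ are the integrals of the same form from $i\infty$ to $-1$ and from $-1$ to $0$. So $V=V|\PP$ on $\HH^+$ by Stokes' theorem. The map $I$ reverses both the orientation of $\HH$ and the direction of the axis, so $V|I=\eps V$. Hence $\varphi\in\FF^\eps_{q,1}$ and $V=V_\varphi$. Lastly, $V|S$ is the integral from $0$ to $i\infty$ with $z$ on the left. Thus $V+V|S$ is the integral over a positive loop around $z$, which is $u(z)$.
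\end{proof}

\section{Series expansions for Maass forms on the upper half-plane}\label{s:series}

\subsection{The global expansions}

In this subsection we only assume that $2q\ne0,-1,-2,\dots$. For $Z\in\C\setminus[-1,1]$ define $\rho>0$ and $\theta\in[0,\pi]$ by $2\cosh\rho=|Z+1|+|Z-1|$ and $2\cos\theta=|Z+1|-|Z-1|$. Let $\mathcal E_\sigma=\{\tau:|\tau+1|+|\tau-1|\le2\cosh\sigma\}$. We need the expansion
\begin{equation}\label{e:kernel}
\big((Z-\tau)(\bar Z-\tau)\big)^{-q}=\sum_{n\ge0}d_n\,g_n(\tau)\,g_n(\cos\theta)\,D_n(\cosh\rho),\qquad d_n=\frac{(2q)_n^2}{2^n\,n!\,(q)_n},
\end{equation}
valid for $\tau\in\mathcal E_\sigma$ with $\sigma<\rho$, and the estimates
\begin{equation}\label{e:bounds}
\sup_{\mathcal E_\sigma}|g_n|=O(e^{n(\sigma+\delta)}),\qquad d_nD_n(\cosh\rho)=O(e^{-n(\rho-\delta)}),
\end{equation}
valid for every $\delta>0$, locally uniformly in $\rho$ and $q$. For $q=\frac12$, \eqref{e:kernel} is a case of Neumann's classical expansion in spheroidal harmonics; for real $Z$ see \cite{Co}. We give a proof in Appendix \ref{app}.

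\begin{proposition}\label{p:exp}
For every analytic functional $\mu$ we have $V_\mu=\sum_n\alpha_n\Psi_n$ on $\HH$. For every $\delta>0$ the $n$-th term is $O\big(e^{\delta n}\big|\frac{\sqrt z-1}{\sqrt z+1}\big|^n\big)$, locally uniformly in $z$.
\end{proposition}

\begin{proof}
With $Z=\frac{z+1}{z-1}$ and $\tau=1-2t$ we have $1-t+tz=\frac12(z-1)(Z-\tau)$, and
\[
\cosh\rho=\frac{|z|+1}{|z-1|},\qquad\cos\theta=\frac{|z|-1}{|z-1|},\qquad e^{-\rho}=\Big|\frac{\sqrt z-1}{\sqrt z+1}\Big| .
\]
By \eqref{e:bounds} with small $\sigma$, we may apply $\mu$ to \eqref{e:kernel} term by term, and the terms have the stated size. The coefficient of $\Psi_n$ is
\[
d_n\,\mu\big(g_n(1-2t)\big)=d_n\sum_{k=0}^n\frac{(-n)_k(n+2q)_k}{(q+\frac12)_k\,k!}\,\mu(t^k).
\]
By \eqref{e:mu} this is \eqref{e:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{l:trace} and Proposition \ref{p:exp}, formula \eqref{e:global} holds for every $u_\varphi$. By Proposition \ref{p:cusp} this covers the cusp forms.

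For the Eisenstein series let first $\xi>1$, and put
\[
\mu_q(h)=\sum_{N\ge1}N^{-2q}\Big(\frac{h(0)+h(1)}2+\sum_{0<j<N}h\Big(\frac jN\Big)\Big).
\]
Then $V_{\mu_q}$ is the sum of $y^q|cz+d|^{-2q}$ over the nonzero pairs of integers $c,d\ge0$, with weight $\frac12$ when $cd=0$. Hence $V_{\mu_q}|(1+S)=E(\cdot,q)$. By the Euler--Maclaurin formula, for every $K\ge1$,
\[
\mu_q(h)=\zeta(2q-1)\int_0^1h+\sum_{0<k<K}\frac{B_{2k}}{(2k)!}\,\zeta(2q-1+2k)\,\big[h^{(2k-1)}\big]_0^1+\sum_{N\ge1}N^{1-2q}\,r_N(h),
\]
where $r_N(h)$ does not depend on $q$ and $|r_N(h)|\le C_KN^{-2K}\sup_{[0,1]}|h^{(2K)}|$. So $\mu_q$ continues to a holomorphic family of analytic functionals for $q\ne1,0,-1,\dots$, and the identity $V_{\mu_q}|(1+S)=E(\cdot,q)$ persists. Taking $h=t^n$ and $2K>n$ gives \eqref{e:aEis}. Now apply Proposition \ref{p:exp}.
\end{proof}

The same method gives an expansion in rational functions. For $w=\eps=1$ and $x=0$ it is the series of \cite[Proposition 5.1]{BI2}, which was obtained there only formally.

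\begin{corollary}
Let $\xi>0$, $\varphi\in\FF^\eps_{q,w}$ and $V_\varphi=V_\mu$. Define the polynomials
\[
p_s(x)=\frac{(q)_s}{s!}\,\mu\Big(\big(t(2-t)-2x(1-t)\big)^s+\eps\big(t(2-t)+2x(1-t)\big)^s\Big).
\]
Then, with geometric convergence on compact subsets of $\HH$,
\[
u_\varphi(z)=w\Big(\frac y{1+|z|^2}\Big)^q\sum_{s\ge0}\frac{p_s(x)+|z|^{2s}p_s(-x/|z|^2)}{(1+|z|^2)^s}.
\]
\end{corollary}

\begin{proof}
From \eqref{e:three} we get
\begin{equation}\label{e:uL}
u_\varphi=w\,V_\mu|L(1+\eps IS)(1+S),\qquad ISz=-\bar z .
\end{equation}
Write $|z+1-t|^2=(1+|z|^2)(1-\omega)$, where $\omega=\frac{t(2-t)-2x(1-t)}{1+|z|^2}$. For $t\in[0,1]$ we have $\omega<1$ and $\omega\ge-2|x|/(1+|z|^2)>-1$. So the binomial series of $(1-\omega)^{-q}$ converges geometrically for $z$ in a compact set and $t$ near $[0,1]$. Insert it in \eqref{e:VL} and \eqref{e:uL}.
\end{proof}

\subsection{The coefficients of a cusp form}

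\begin{proof}[Proof of Theorem B]
We use two classical facts \cite{Iw}. Cusp forms on $\PSL(2,\Z)$ have eigenvalue greater than $\frac14$, so $\nu$ is purely imaginary and nonzero. Their coefficients satisfy $c_j=O(|j|^{1/2})$.

\medskip\noindent\emph{Step 1: an integral formula.}
For $b>0$ we have $\int_0^\infty yK_\nu(by)J_\nu(ty)\,dy=(t/b)^\nu(t^2+b^2)^{-1}$. Inserting the Fourier series in \eqref{e:phi}, we get
\[
\varphi(t)-\varphi(0)=\frac1{2k_q}\sum_{j\ne0}c_j(2\pi|j|)^{-\nu}\Big(\frac1{t+2\pi ij}-\frac1{2\pi ij}\Big).
\]
The interchange is allowed because $\Lambda(yt)-1=O(y)$, so that the $j$-th integrand has $L^1$ norm $O(|c_j|j^{-2})$. Differentiating \eqref{e:fphi} at $x=1$ gives, for $n\ge2$,
\begin{equation}\label{e:an}
\eps a_n=\frac{(-1)^n}{2k_q}(\Sigma_++\Sigma_-),\qquad \Sigma_\pm=\sum_{j\ge m}c_{\pm j}(2\pi j)^{-\nu}\int_0^\infty\frac{e^{-t}\,t^{n+2\nu}}{(t\pm2\pi ij)^{n+1}}\,dt .
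\end{equation}
In $\Sigma_+$ we rotate the path to $\arg t=\frac\pi4$ and put $t=2\pi ijs$, with $s=re^{-i\pi/4}$ and $r>0$. Then
\[
\Sigma_+=\int\Phi(s)\,s^{2\nu-1}\Big(1+\frac1s\Big)^{-n-1}ds,\qquad\Phi(s)=e^{i\pi\nu}\sum_{j\ge m}c_j(2\pi j)^\nu e^{-2\pi ijs},
\]
and $|\Phi(s)|\le C(1+r^{-2})e^{-\sqrt2\pi mr}$.

\medskip\noindent\emph{Step 2: the asymptotics.}
Put $R=\sqrt{2\pi mn}$ and $r=v\sqrt{n/(2\pi m)}$. The range $v>3$ contributes $O(e^{-3R/\sqrt2})$, by the bound on $\Phi$. So does the range $v<\frac13$: there we use $|1+1/s|\ge\max(1,1/r)$ for three of the $n+1$ factors, and $|1+1/s|\ge1+1/(\sqrt2r)$ for the others.

For $\frac13\le v\le3$ the first term of $\Phi$ dominates up to an exponentially small relative error, and
\[
(n+1)\log(1+1/s)=\frac ns-\frac{i\pi m}{v^2}+O(n^{-1/2}).
\]
This range therefore contributes
\[
c_m\,n^\nu e^{i\pi\nu/2}\int_{1/3}^3v^{2\nu-1}e^{i\pi m/v^2}\exp\big(-e^{i\pi/4}R(v+1/v)\big)\big(1+O(n^{-1/2})\big)\,dv .
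\]
Laplace's method at $v=1$ gives
\[
\Sigma_+=(-1)^mc_m\,n^\nu\sqrt{\pi/R}\;e^{-2\sqrt{\pi mn}}\big(e^{-i\vartheta_n}+o(1)\big).
\]
The opposite rotation gives the same formula for $\Sigma_-$, with $\eps e^{i\vartheta_n}$ in place of $e^{-i\vartheta_n}$. With \eqref{e:an} this proves \eqref{e:asym}. The two-sided bound follows from $|e^{i\vartheta_n}+\eps e^{-i\vartheta_n}|\ge2|\sinh(\frac\pi2\Im q)|>0$.

\medskip\noindent\emph{Step 3: the region of convergence.}
By \eqref{e:gen} and \eqref{e:VL}, $V_\mu|L\,(z)=\sum(-1)^na_nY_n(1+z)$ for $|1+z|>1$. The $Y_n$ are uniformly bounded on $|z|\ge1$, and $\sum|a_n|<\infty$. So this expansion holds absolutely and uniformly for $|1+z|\ge1$, and \eqref{e:uL} gives \eqref{e:four} on $\Omega$.

Every nonempty open subset of $\HH\setminus\Omega$ contains a disc on which one of the four arguments in \eqref{e:four} has modulus less than some $r<1$, while the others have modulus greater than some $r'>r$. Darboux's method applied to \eqref{e:gen} gives
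\[
g_n(\cos\theta)=c\,(n\sin\theta)^{-q}\big(\cos((n+q)\theta-\tfrac{\pi q}2)+o(1)\big),\qquad c\ne0,
\]
locally uniformly on $(0,\pi)$. Since $|a_n|^{1/n}\to1$, the terms of \eqref{e:four} are not uniformly bounded on that disc. By Baire's theorem, the series cannot converge at every point of a nonempty open subset of $\HH\setminus\Omega$.
\end{proof}

\section{From gpf to resonant states}\label{s:res}

\subsection{The characterization}

\begin{lemma}\label{l:one}
Let $V$ be an eigenfunction on $\HH$ which is outgoing along $\R^+$ and vanishes at $\infty$. If $V=V|\PP$ and $V|S=-V$, then $V=0$.
\end{lemma}

\begin{proof}
Let $F$ be an eigenfunction on $\HH$ which is outgoing outside a bounded interval. Let $F^\infty(z)$ be the integral of $[G(z,\cdot),F]$ over a large semicircle, oriented counterclockwise. By Stokes' theorem it does not depend on the semicircle, so $(F|T)^\infty=F^\infty|T$. It is an eigenfunction, outgoing along all of $\R$.

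Our $V$ is outgoing along $\R\setminus\{0\}$. Green's formula on the half-annulus $1/R<|z'|<R$ gives
\[
V=V^\infty+(V|S)^\infty|S=V^\infty-V^\infty|S .
\]
The last term vanishes at $\infty$, because $V^\infty$ is outgoing near $0$. So $V^\infty$ vanishes at $\infty$.

By Lemma \ref{l:trace} and \eqref{e:VL}, the integral defining $(V|L)^\infty$ over the semicircle of radius $R$ is $O(R^{-2\xi})$, and hence is zero. Since $V-V|T=V|L$, it follows that $V^\infty$ is periodic. Lemma \ref{l:per} gives $V^\infty=0$, so $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem C(i)]
Write $w=w_0$. By Theorem \ref{t:u} the map takes values in $\MM^\eps_{q,w}$. It is injective by \eqref{e:uV} if $w\ne1$, and by Lemma \ref{l:one} if $w=1$.

Let $u\in\MM^\eps_{q,w}$ and put $V=u|(\PP-2w)$. Applying $\PP$ to $u|\PP(1+S)=\kappa(w)u$ and using \eqref{e:rel}, we get $u|\PP^2=(2w+w^{-1})u|\PP-2u$. Hence $V$ satisfies \eqref{e:three}. Also
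\[
V|(1+S)=Au-4wu=\chi(w)u .
\]
Since $V=u|(T-w)(1+\eps I)$, it is outgoing along $\R^+$. It vanishes at $\infty$ by (M4).

Suppose $w\ne1$. Write $V=V_\mu$ and put $\varphi(s)=w\hat\mu(s)/(1-we^{-s})$. By Lemma \ref{l:V}(c,d), both $V$ and $\VV\varphi$ solve $W-wW|T=wV|L$ on $\HH^+$. Their difference is zero by Lemmas \ref{l:V}(b) and \ref{l:per}. Now \eqref{e:three} gives $\varphi=w\KK\varphi$, whence $\varphi=O(1+s)$ and $\varphi\in\FF^\eps_{q,w}$. Finally $u=u_\varphi/\chi(w)$.

Suppose $w=1$. Then $V|S=-V$, so $V=0$ by Lemma \ref{l:one}; that is, $u|T+u|L=2u$. Applying $ST$ gives $u|L+u=2u|T$, and subtracting gives $u|T=u$. So $u$ is a bounded eigenfunction on the modular surface which tends to $0$ at the cusp. The residual spectrum of this surface consists of the constants \cite{Iw}, so $u$ is a cusp form. Conversely, every cusp form is some $u_\varphi$, by Proposition \ref{p:cusp}.
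\end{proof}

\subsection{The joint resolvent}

\begin{proof}[Proof of Theorem C(ii)]
\emph{Step 1: a formula for $\RR$.}
Let $\psi\in C^\infty_c(\HH)$ with $\psi|I=\eps\psi$. For $\xi>\frac12$ and $0<|w|<\frac16$ put
\[
W_\psi=\sum_{n\ge0}w^n(G\psi)|\PP^n .
\]
The series converges uniformly and in $L^2$, and $W_\psi=G\psi+wW_\psi|\PP$. Applying $1+S$ to \eqref{e:alg} gives
\begin{equation}\label{e:R1}
(\kappa(w)-A)\big(W_\psi|(1+S)\big)=(G\psi)|(1+w^{-1}-S\PP)(1+S).
\end{equation}
If $\psi=\phi$ is a test function, the right side is $(\kappa(w)-A+\chi(w))G\phi$. From this and \eqref{e:alg} we obtain
\begin{equation}\label{e:R2}
\chi(w)\,\RR\phi=W_\phi|(1+S)-G\phi,\qquad(\RR\phi)|(\PP-2w)=W_\phi-G\phi .
\end{equation}

\medskip\noindent\emph{Step 2: the continuation.}
The functions $j_q$ and $j_q'=-j_{q+1/2}$ are $O(1+s)$ on $\R^+$, locally uniformly in $q$. So $N_q\varphi$ and its derivative are $O((1+t)\|\varphi\|)$. By the Arzel\`a--Ascoli theorem $N_q$ is compact on $\XX$, and it is holomorphic in $q$ for $\xi>0$. The operator $1-wM$ is invertible for $w\notin[1,\infty)$, and $1-w\KK$ is invertible at $w=0$. By the analytic Fredholm theorem, $(1-w\KK)^{-1}$ is meromorphic on $\{\xi>0\}\times(\C\setminus[1,\infty))$. For each fixed $q$ it is meromorphic in $w$, with polar parts of finite rank.

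For $\eta\in C_c^\infty(\HH^-)$, formula \eqref{e:G} gives $G\eta=\VV\varphi_\eta$ on $\HH^+$, where
\[
\varphi_\eta=\frac1{2k_q^2}\int_{\HH^-}\eta(z)\,e_{-\bar z}\,\frac{dx\,dy}{y^2}\in\XX .
\]
By Lemma \ref{l:ext}, $\psi|\PP^N$ is supported in $\HH^-$ for large $N$. On functions with $V|I=\eps V$ the operator $\PP$ acts as $T(1+\eps I)$. So Lemma \ref{l:V}(c) gives, on $\HH^+$ and for small $w$,
\begin{equation}\label{e:W}
W_\psi=\sum_{n<N}w^n(G\psi)|\PP^n+w^N\,\VV(1-w\KK)^{-1}\varphi_{\psi|\PP^N}.
\end{equation}
This continues $W_\psi$ meromorphically on $\HH^+$, and then \eqref{e:ext} continues it on $\HH$. By \eqref{e:R2}, $\RR\phi$ continues as well, and the identities above persist.

\medskip\noindent\emph{Step 3: every resonant state comes from a gpf.}
Let $\RR\phi_w$ have a simple pole at $w_0$. By the second identity in \eqref{e:R2}, $W_{\phi_w}$ has at most a simple pole. By \eqref{e:W} and the injectivity of $\VV$, so does
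\[
\Theta(w)=w^N(1-w\KK)^{-1}\varphi_{\phi_w|\PP^N}.
\]
Since $(1-w\KK)\Theta(w)$ is holomorphic, the residue $\varphi$ of $\Theta$ lies in $\FF^\eps_{q,w_0}$. The residue of $W_{\phi_w}$ equals $\VV\varphi$ on $\HH^+$ and solves $V=w_0V|\PP$, so it is $V_\varphi$. By \eqref{e:R2}, the residue of $\RR\phi_w$ is $u_\varphi/\chi(w_0)$.

\medskip\noindent\emph{Step 4: every gpf gives a resonant state.}
The $\varphi_\eta$ form a dense subspace of $\XX$. Indeed, a continuous linear form which annihilates them annihilates $e_z$ for all $z\in\HH^+$. Dividing by $y^q$ and letting $y\to0$, it annihilates $e^{-xt}$ for all $x>0$. These exponentials span a dense subspace, by the Stone--Weierstrass theorem.

Let $0\ne\varphi\in\FF^\eps_{q,w_0}$, and let $\Pi$ be the Riesz projection of $\KK$ at $1/w_0$. It has finite rank, so $\Pi\varphi_\eta=\varphi$ for some $\eta$. Put $\psi=\eta|T(1+\eps I)$, which is supported in $\HH^-$. On $\HH^+$ we have
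\[
W_\psi=\VV(1-w\KK)^{-1}\KK\varphi_\eta=\frac{\VV\varphi}{w_0-w}+(\text{holomorphic at }w_0).
\]
By \eqref{e:ext}, $W_\psi$ has a simple pole on all of $\HH$, with residue $-V_\varphi$. Now let $\phi_w=\psi|(1+w-wS\PP)(1+S)$. Its coefficients are test functions, and \eqref{e:R1} gives $\RR\phi_w=wW_\psi|(1+S)$. This has a simple pole with residue $-w_0u_\varphi$.

With part (i), Steps 3 and 4 identify the resonant states. The statement on $Z$ follows, since $Z(q,w_0)=0$ exactly when $\FF^+_{q,w_0}$ or $\FF^-_{q,w_0}$ is nonzero.
\end{proof}

\subsection{Surfaces of finite area}

\begin{proof}[Proof of Theorem C(iii)]
Suppose that $u=u_\varphi\ne0$ is invariant under a group $\Gamma'$ of finite covolume, and put $D=u|(T-w_0)$. By \eqref{e:uV},
\[
D=(1-w_0)\,\VV\big((1+e^{-t})\varphi\big)\quad\text{on }\HH^+,
\]
so $D\neq0$. If $\infty$ were a parabolic fixed point of $\Gamma'$, then $D$ would be periodic, contradicting Lemmas \ref{l:V} and \ref{l:per}.

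So the ray $\{iy:y\ge1\}$ returns to a compact part of $\Gamma'\backslash\HH$ for arbitrarily large $y$. Hence there are $y_n\to\infty$ and $\gamma_n\in\Gamma'$ such that the isometries $z\mapsto\gamma_n(y_nz)$ converge to an isometry $\gamma$. Then $u(y_nz)\to u(\gamma z)$ locally uniformly, and
\[
D(y_nz)=u\big(y_n(z+1/y_n)\big)-w_0u(y_nz)\longrightarrow(1-w_0)\,u(\gamma z).
\]
For $z\in\HH^+$ the left side tends to $0$, by Lemma \ref{l:V}(b). So $u$ vanishes on an open set, and hence everywhere, a contradiction.
\end{proof}

\appendix

\section{Proof of \eqref{e:kernel} and \eqref{e:bounds}}\label{app}

For $\tau\in\mathcal E_\sigma$ the left side of \eqref{e:gen} is holomorphic in $|r|<e^{-\sigma}$. Cauchy's inequality then gives the first bound in \eqref{e:bounds}.

For $n+\xi>-\frac12$ write
\[
\langle h\rangle_n=\int_{-1}^1h(\tau)(1-\tau^2)^{n+\nu}d\tau\Big/\int_{-1}^1(1-\tau^2)^{n+\nu}d\tau .
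\]
Expanding in powers of $1/X$ shows that $D_n(X)=\langle(X-\tau)^{-n-2q}\rangle_n$ for $X>1$. The denominator is asymptotic to $\sqrt{\pi/n}$, the maximum of $(1-\tau^2)/(\cosh\rho-\tau)$ on $[-1,1]$ is $2e^{-\rho}$, and $2^nd_n$ grows at most polynomially. This gives the second bound.

By these bounds and analytic continuation in $q$ and $\tau$, it suffices to prove \eqref{e:kernel} for $\xi>0$ and $\tau\in[-1,1]$. By Rodrigues' formula, the $g_n$ are orthogonal for the bilinear form with weight $(1-\tau^2)^\nu$, and the $n$-th Gegenbauer coefficient of a smooth function $h$ is
\[
\frac{\langle h^{(n)}\rangle_n}{g_n^{(n)}},\qquad g_n^{(n)}=\frac{2^n\,n!\,(q)_n}{(2q)_n}.
\]
For $h=|Z-\tau|^{-2q}$ this coefficient, as a function of $Z\in\C\setminus[-1,1]$, is a real-analytic solution of \eqref{e:axial}. For real $Z>1$ it equals $d_nD_n(Z)$.

In the coordinates $Z=\cosh(\rho+i\theta)$, equation \eqref{e:axial} reads
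\[
B_{\rho\rho}+2q\coth\rho\,B_\rho+B_{\theta\theta}+2q\cot\theta\,B_\theta=0 .
\]
Both $g_n$ and $D_n$ solve Gegenbauer's equation $(1-X^2)h''-(2q+1)Xh'+n(n+2q)h=0$. Hence $d_ng_n(\cos\theta)D_n(\cosh\rho)$ is also a real-analytic solution of \eqref{e:axial}; in particular $\Psi_n$ is an eigenfunction. The two solutions agree for $Z>1$, so they agree everywhere by the recursion following \eqref{e:axial}.

Thus the two sides of \eqref{e:kernel} are continuous functions of $\tau$ with the same Gegenbauer coefficients. By the Weierstrass approximation theorem they are equal.

\end{document}
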